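\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\title{Maintaining the Persistent Homology of Time Series of Complexes\\ in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the persistent homology, in all dimensions, of a time series whose frames are complexes of at most $w$ cells.
We prove that the persistence diagram of a window sliding over such a series changes by only $O(w^3)$ points per frame, amortized, whatever the values of the cells and the length of the window.
We maintain this diagram explicitly in amortized time $w^{O(1)} \operatorname{polylog} n$ per frame, in which $n$ bounds the size of the series.
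The same deterministic data structure executes a transposition in worst-case time $w^{O(1)} \operatorname{polylog} n$.
An update that changes $k$ pairs takes time $(k+1)\, w^{O(1)} \operatorname{polylog} n$ if the updates are made at a constant number of moving cursors.
Arbitrary updates, including cutting and concatenating, cost an additional factor of at most $\sqrt{n}$.
\end{abstract}

\section{Introduction}
\label{sec:1}

Persistent homology describes a function by the ranges of values over which the homology classes of its sublevel sets exist \cite{EdHa10}.
Often the domain has a time axis along which new data keeps arriving, as in a video, an array of sensors, or a simulation.
We then want the persistence diagram of the recent past at all times, without computing it anew.

\smallskip
For a general complex with $n$ cells, the diagram can be computed in matrix multiplication time \cite{MMS11}, and the vineyard algorithm \cite{CEM06} updates it in $O(n)$ time when two consecutive cells are transposed.
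Inserting a cell at an arbitrary place in the filtration may take $\Theta(n)$ transpositions and thus quadratic time.
Later work \cite{GiLa23,LuNe24,PiPe21} saves much of this effort in practice but does not lower the quadratic bound.
Far better bounds are known for one-dimensional domains.
For graphs, a transposition takes $O(\log n)$ time \cite{DHP23}.
For a list of numbers, the banana trees of Cultrera di Montesano, Edelsbrunner, Henzinger, and Ost \cite{CEHO24} support local updates, cuts, and concatenations in $O(\log n + k)$ time, in which $k$ measures the change of the diagram augmented by a nesting relation.
Both results depend on the merge tree, which describes connected components but not homology in higher dimensions.

\smallskip
This paper gives dynamic algorithms for time series with no restriction on the dimension.
The input is a sequence of $m$ overlapping complexes, called \emph{frames}, each with at most $w$ cells.
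An example is a function on $X \times [1,m+1]$, for an arbitrary complex $X$, and a list of numbers is the case in which $X$ is a point.
We set $n = mw$, and we let $\tO$ hide powers of $\log n$.
We fix $2 < \omega \leq 3$ such that $w \times w$ matrices can be multiplied in $O(w^\omega)$ time; the reader may take $\omega = 3$.
All algorithms are deterministic, work over any field, and maintain the persistence pairs explicitly.
\begin{enumerate}
\item[(1)] \emph{Sliding windows.}
  If frames enter at one end and leave at the other, then the pairing undergoes $O(w^3)$ changes per frame, amortized, and $O(w^2)$ if no frame leaves (Theorem~\ref{thm:changes}).
  The pairing can be maintained in amortized time $\tO(w^{\omega+3})$ per frame (Theorem~\ref{thm:slide}).
\item[(2)] \emph{Transpositions.}
  A vineyard update takes worst-case time $\tO(w^\omega)$ (Theorem~\ref{thm:transpose}).
  This is polylogarithmic for every simplicial complex whose $1$-skeleton has bounded treewidth.
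\item[(3)] \emph{Local and topological updates.}
  Inserting, deleting, or adjusting a cell takes worst-case time $\tO((k+w)\, w^\omega q)$ if the updates are made at $q$ moving cursors, in which $k$ is the net change of the pairing.
  For arbitrary updates, including cuts and concatenations, the bound holds with $\sqrt{m}$ in place of $q$ (Theorems~\ref{thm:update} and \ref{thm:cut}).
\end{enumerate}
The first is our main result.
For fixed $w$, the diagrams of all positions of the window have a description of total size $O(m)$, which we compute online in $\tO(m)$ time.
This holds even though the values are arbitrary, so the new cells enter anywhere in the filtration, and one frame can change a constant fraction of all pairs.
The order of arrival is essential: at logarithmic width, insertions at arbitrary positions can cause a quadratic number of changes (Proposition~\ref{prop:order}).
To our knowledge, these are the first polylogarithmic update bounds for persistent homology in unrestricted dimension.
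For a list of numbers, banana trees remain better, since they handle scattered updates without the factor $\sqrt{m}$ and also maintain the nesting relation.

\smallskip
Several ingredients have precedents.
Chen and Kerber \cite{ChKe13} locate points of the diagram by rank computations, and Kerber, Sheehy, and Skraba \cite{KSS16} accelerate such computations with separators, both in the static setting.
Isolating the cells whose fate is not decided locally is the idea behind the chunk algorithm \cite{BKR14} and behind sparsification \cite{EGIN97}.
We measure separators by the connectivity function of a matroid \cite{Oxl11}, rebuild in the background as in \cite{Ove83}, and use the folklore simulation of a queue by two stacks.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} defines time series of complexes and expresses the pairing in terms of linear spans.
Section~\ref{sec:3} explains the main ideas.
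Section~\ref{sec:4} bounds the number of changes in a sliding window.
Sections~\ref{sec:5} and \ref{sec:6} describe the data structure and the algorithms, and Section~\ref{sec:7} lists open questions.

\section{Background}
\label{sec:2}

We fix a field, $\F$, and charge one unit of time for a field operation or a comparison of values.
Sums and intersections of subspaces of $\F^{O(w)}$, given by $O(w)$ generators, can be computed in $O(w^\omega)$ time \cite{IMH82}.

\subsection{Time Series of Complexes.}
\label{sec:2.1}

A \emph{complex}, $K$, is a finite set of \emph{cells}, graded by dimension, with a linear map $\partial \colon \F^K \to \F^K$ that lowers the dimension by one and satisfies $\partial\partial = 0$.
The \emph{facets} of a cell are the cells with nonzero coefficient in its boundary, and a \emph{subcomplex} is a subset closed under taking facets.
Every cell has a \emph{value}, which exceeds the values of its facets.
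Ties are broken consistently, so we assume that the values are distinct.

\smallskip
A \emph{time series} of \emph{width} $w$ is a sequence of subcomplexes, $K_1, K_2, \ldots, K_m$, that cover $K$ and have at most $w$ cells each, such that the indices of the frames that contain any given cell are consecutive.
We write $K[s,t] = K_s \cup \ldots \cup K_t$.
Here are three sources of examples.
\begin{itemize}
\item The frames $X \times [t,t+1]$ form a time series of width $3|X|$.
\item If the $1$-skeleton of a simplicial complex with $N$ simplices has bounded treewidth, then it has a path decomposition with at most $N$ bags of size $O(\log N)$ \cite{KoSo93}.
  The subcomplexes induced by the bags form a time series of width polylogarithmic in $N$.
\item The extended persistence \cite{CEH09} of a function on the vertices is the ordinary persistence of a cone.
  For each cell $\sigma$, we add a cell $\hat{\sigma}$ with boundary $\sigma - \widehat{\partial\sigma}$ to all frames that contain $\sigma$, and we list the new cells after the old ones, in the order of the superlevel sets.
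  This doubles the width, so our results extend to the extended diagram.
\end{itemize}

\subsection{Pairs in Terms of Spans.}
\label{sec:2.2}

Each cell $\sigma$ contributes two \emph{elements}, both with the value of $\sigma$.
Its \emph{row} stands for the vector $\sigma \in \F^K$, and its \emph{column} stands for the vector $\partial\sigma$.
Let $E$ be the set of elements.
We number the rows $r_1, r_2, \ldots$ and the columns $c_1, c_2, \ldots$ by increasing value, and we write $R_i$ for the first $i$ rows and $C_j$ for the first $j$ columns.
For $S \subseteq E$, let $\spn{S}$ be the span of its vectors and $\nu(S) = |S| - \dim \spn{S}$ its \emph{nullity}.
We write $S \vdash e$ if $e \in \spn{S}$, and $S+e$ for $S \cup \{e\}$.
We will often use the \emph{exchange property}:
\begin{equation}
  S \nvdash e \text{ and } S+e' \vdash e
  \quad \Longleftrightarrow \quad
  S \nvdash e' \text{ and } S+e \vdash e' .
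  \label{eq:exchange}
\end{equation}

For $r = r_i$ and $c = c_j$, set $S(r,c) = S(c,r) = R_{i-1} \cup C_{j-1}$.
Given a set $P \subseteq E$ of \emph{present} elements that includes $r$ and $c$, we call $\{r,c\}$ a \emph{pair} of $P$ if
\begin{equation}
  S(r,c) \cap P \nvdash r \quad \text{and} \quad (S(r,c) \cap P) + c \vdash r .
  \label{eq:pair}
\end{equation}
By \eqref{eq:exchange}, this is symmetric in rows and columns.
Let $\pi(r)$ be the least $j \geq 0$ with $(R_{i-1} \cup C_j) \cap P \vdash r$, or $\infty$ if there is none, and define $\pi(c)$ symmetrically.
Then $\{r, c_j\}$ is a pair iff $\pi(r) = j$.
In particular, every element belongs to at most one pair.

\begin{proposition}[Pairing Uniqueness \cite{CEM06}]
\label{prop:pairing}
Let $\rho(i,j)$ be the rank of the submatrix of the ordered boundary matrix formed by the rows after the $i$-th and the first $j$ columns.
The $i$-th and $j$-th cells form a persistence pair iff
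$\rho(i-1,j) - \rho(i,j) - \rho(i-1,j-1) + \rho(i,j-1) = 1$.
\end{proposition}

The proposition holds over any field, because adding a multiple of a column to a later column preserves these ranks.
Since $\dim \spn{R_i \cup C_j} = i + \rho(i,j)$, its condition is equivalent to \eqref{eq:pair} for $P = E$.
Hence, if $P$ consists of the elements of a subcomplex, then the pairs of $P$ are the persistence pairs of that subcomplex.
They give the finite points of its diagram, and the unpaired cells give the points at infinity.
A \emph{change} is the appearance or disappearance of a pair.

\section{Technical Overview}
\label{sec:3}

Choose thresholds $b$ for the rows and $d$ for the columns.
The nullity of the elements below these thresholds determines the diagram, so we think of it as a function on the $(b,d)$-plane.
A run of consecutive frames affects the rest of the series only through the chains on its two ends that it can generate.
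These form a subspace, $W(b,d)$, of dimension at most $2w$, which grows with $b$ and with $d$.

\medskip \noindent \textbf{Few Changes.}
Along a horizontal or vertical line, $W(b,d)$ jumps at most $2w$ times.
A newly arrived element defines such a line, and an older element can pair with it, now or at any later time, only if it is one of the jumps.
Each element therefore has $O(w)$ candidates among the older ones.
While the series only grows, partners move monotonically, so each candidate causes at most two changes.
In a sliding window, partners move back and forth, and the argument is more delicate.
We split the window into a shrinking and a growing side, and we charge each change to a candidate on one of the sides, such that every further charge to the same candidate raises the dimension of one subspace.

\medskip \noindent \textbf{Labeled Corners.}
The subspace $W(b,d)$ varies over a grid of quadratic size, but it has a description of linear size.
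This is a set of points labeled by vectors, such that $W(b,d)$ is spanned by the labels in the lower left quadrant of $(b,d)$.
We store these points for every run in a binary hierarchy, and we combine adjacent runs by linear algebra in dimension $O(w)$.

\medskip \noindent \textbf{Maintenance.}
A transposition affects at most four labeled points per run, which we repair at once.
Any other update may invalidate the points of the runs that contain it.
We rebuild these runs in the background and meanwhile descend to their children.
Few runs are under reconstruction at any time, so we can still evaluate the nullity quickly.
Inserting or moving an element changes the nullity by one in a region bounded by a staircase, and we find the changed pairs by tracing this staircase.

\section{Counting the Changes}
\label{sec:4}

In the first two subsections, $E$ is any finite family of vectors, partitioned into ordered rows and ordered columns.
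The roles of rows and columns are symmetric.

\subsection{Open Elements and Candidates.}
\label{sec:4.1}

For $Y \subseteq E$, write $\bar{Y} = E \setminus Y$ and
\[
  \lambda(Y) = \dim (\spn{Y} \cap \spn{\bar{Y}}) = \dim \spn{Y} + \dim \spn{\bar{Y}} - \dim \spn{E} .
\]
Removing one element from $Y$ increases $\lambda(Y)$ by at most one.
For $S \subseteq Y$, we call $e \in Y \setminus S$ \emph{open} for $(Y,S)$ if $S \nvdash e$ but $S \cup \bar{Y} \vdash e$.

\begin{lemma}[Chains]
\label{lem:chains}
Let $e_h$ be open for $(Y,S_h)$, for $1 \leq h \leq g$, and suppose $S_h + e_h \subseteq S_{h+1}$ for $h < g$.
Then $g \leq \lambda(Y)$.
\end{lemma}
\begin{proof}
For $S \subseteq Y$, the number
$\dim (\spn{S} \cap \spn{\bar{Y}}) = \dim \spn{S} + \dim \spn{\bar{Y}} - \dim \spn{S \cup \bar{Y}}$
is non-decreasing in $S$ and lies between $0$ and $\lambda(Y)$.
Adding an open element increases the first term by one and leaves the other two unchanged.
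\end{proof}

Now suppose $E$ is partitioned into two \emph{sides}, $A$ and $B$.
Each side is linearly ordered by \emph{age}, oldest first, and this order is unrelated to the values.
Let $\lambda \geq 1$ be such that $\lambda(Y) \leq \lambda$ for every initial segment $Y$ of either side, including $A$ and $B$ themselves.
A \emph{state} is the union of an initial segment of $A$ and an initial segment of $B$.

\smallskip
Consider a row and a column on the same side.
Call the older one $x$ and the younger one $y$, and let $Y$ be the set of elements on this side that are older than $y$.
We call $\{x,y\}$ a \emph{candidate} if $x$ is open for $(Y, S(x,y) \cap Y)$.
This notion does not depend on a state.

\begin{lemma}[Candidates]
\label{lem:candidates}
There are at most $\lambda |E|$ candidates.
If a pair of a state has both elements on the same side, then it is a candidate.
\end{lemma}
\begin{proof}
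Fix $y$, and list the older elements $x$ that form a candidate with $y$ by increasing value.
If $x$ precedes $x'$, then $(S(x,y) \cap Y) + x \subseteq S(x',y) \cap Y$.
By Lemma~\ref{lem:chains}, the list has length at most $\lambda$.

Let now $\{x,y\}$ be a pair of the state $P$, and write $S = S(x,y)$.
Since $y \in P$, we have $Y \subseteq P$, so $S \cap P \nvdash x$ implies $S \cap Y \nvdash x$.
Furthermore, $(S \cap P) + y$ spans $x$ and is contained in $(S \cap Y) \cup \bar{Y}$.
\end{proof}

\subsection{Sweeps.}
\label{sec:4.2}

A \emph{sweep} is a sequence of states in which each step either adds the next element of $B$ or removes the youngest present element of $A$.
The two kinds of steps may be interleaved arbitrarily.

\begin{lemma}[Changes in a Sweep]
\label{lem:sweep}
A sweep causes $O(\lambda^2 |E|)$ changes, and at most $2\lambda |E|$ if $A = \emptyset$.
\end{lemma}
\begin{proof}
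If $A = \emptyset$, then every pair is a candidate.
The state only grows, so $\pi(r)$ never increases for any present row $r$.
Hence, each candidate appears at most once and disappears at most once.

\smallskip
In the general case, it suffices to count the changes in the steps that add an element of $B$, because reversing time exchanges the roles of the sides.
Consider a step that adds $e \in B$ to the state $P$.
At most one changed pair contains $e$.
We divide the other changed pairs into two cases.

\smallskip \noindent
\textsc{Case 1:} \emph{both elements of the pair belong to $A$.}
Then the pair, $\{r,c\}$, is a candidate by Lemma~\ref{lem:candidates}.
By \eqref{eq:pair}, one of the two sets $T = S(r,c)$ and $T = S(r,c)+c$ satisfies
\[
  e \in T, \qquad T \cap P \nvdash r, \qquad (T \cap P) + e \vdash r .
\]
By \eqref{eq:exchange}, we have $T \cap P \nvdash e$ and $(T \cap P) + r \vdash e$.
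Since $r \in A$, this implies that $e$ is open for $(B, T \cap P \cap B)$.
For fixed $T$, the set $T \cap P \cap B$ only grows during the sweep, and it contains $e$ after the step.
By Lemma~\ref{lem:chains}, this happens at most $\lambda$ times for each of the two sets $T$.
Case~1 thus accounts for at most $2\lambda^2 |E|$ changes.

\smallskip \noindent
\textsc{Case 2:} \emph{the pair contains an element of $P \cap B$.}
The step decreases the index $\pi$ of this element, and each such decrease accounts for at most two changes.
By symmetry, it suffices to count the decreases for rows.
So let $r = r_i \in P \cap B$, write $T_j = R_{i-1} \cup C_j$, and suppose the step decreases $\pi(r)$ to $j_1$.
Using \eqref{eq:exchange}, we have $e \in T_{j_1}$ and
\begin{equation}
  T_{j_1} \cap P \nvdash r, \qquad
  T_{j_1} \cap P \nvdash e, \qquad
  (T_{j_1} \cap P) + e \vdash r, \qquad
  (T_{j_1} \cap P) + r \vdash e .
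  \label{eq:drop}
\end{equation}
Set $G_j = (T_j \cap P) \cup A$, which includes the absent elements of $A$.
Let $j \geq 0$ be the least index such that
\begin{equation}
  e \in T_j, \qquad G_j + e \vdash r, \qquad G_j + r \vdash e .
  \label{eq:charge}
\end{equation}
By \eqref{eq:drop}, it exists and $j \leq j_1$.
We charge the decrease to $(r,j)$.

We first show that $(r,j)$ is charged at most $\lambda+1$ times.
Let $B' = B \setminus \{r\}$, so $\lambda(B') \leq \lambda+1$.
The set $T_j \cap P \cap B$ is contained in $B'$, and it does not span $e$ by \eqref{eq:drop}.
Its union with the complement of $B'$ is $G_j + r$, which spans $e$.
Hence, $e$ is open for $(B', T_j \cap P \cap B)$.
As in Case~1, this set only grows and contains $e$ after the step, so Lemma~\ref{lem:chains} applies.

We next show that $j = 0$ or $\{r,c_j\}$ is a candidate.
Assume $j \geq 1$, write $c = c_j$, and note that $S(r,c) = T_{j-1}$.
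If $c \neq e$, then $e \in T_{j-1}$, so one of the last two conditions in \eqref{eq:charge} fails for $j-1$.
This forces $G_j \neq G_{j-1}$, and therefore $c \in P \cap B$ and $G_j = G_{j-1} + c$.
Whether or not $c = e$, we thus have $c \in B$.
Let $Y$ be the set of elements of $B$ that are older than the younger of $r$ and $c$.
Then $Y \subseteq P$ and $e \notin Y$.
\begin{itemize}
\item Suppose $r$ is older than $c$, which includes the case $c = e$.
  By \eqref{eq:drop}, $T_{j-1} \cap Y \nvdash r$.
  Since $c, e \notin Y$, the set $(T_{j-1} \cap Y) \cup \bar{Y}$ contains $G_j + e$ and thus spans $r$.
  Hence, $r$ is open for $(Y, T_{j-1} \cap Y)$.
\item Suppose $c$ is older than $r$, so $c \neq e$.
  Name $\{x,y\} = \{r,e\}$ such that $G_{j-1} + y \nvdash x$ while $G_{j-1} + y + c \vdash x$.
  By \eqref{eq:exchange}, $G_{j-1} + y \nvdash c$ and $G_{j-1} + r + e \vdash c$.
  The former set contains $T_{j-1} \cap Y$.
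  The latter is contained in $(T_{j-1} \cap Y) \cup \bar{Y}$, because $r, e \notin Y$.
  Hence, $c$ is open for $(Y, T_{j-1} \cap Y)$.
\end{itemize}
In both cases, $\{r,c\}$ is a candidate.
By Lemma~\ref{lem:candidates}, at most $(\lambda+1)|E|$ combinations $(r,j)$ are ever charged, so the rows see at most $(\lambda+1)^2 |E|$ decreases.
\end{proof}

\subsection{Sliding Windows.}
\label{sec:4.3}

A \emph{sliding window} starts as $K[1,1]$ and passes from $K[s,t]$ to $K[s,t+1]$ or to $K[s+1,t]$, always with $s \leq t \leq m$.
Its length may vary freely.
Each move is carried out by inserting or deleting one cell at a time, and we count the changes caused by all these insertions and deletions.

\begin{theorem}[Changes in a Sliding Window]
\label{thm:changes}
For every time series with $m$ frames and width $w$, and every assignment of values, a sliding window causes $O(m w^3)$ changes.
If $s = 1$ throughout, then it causes $O(m w^2)$ changes.
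\end{theorem}
\begin{proof}
We divide the moves into phases with \emph{pivots} $p_1 < p_2 < \ldots$, starting with $p_1 = 1$.
A phase with pivot $p$ ends just before $s$ would increase from $p$ to $p+1$.
The value of $t$ at this moment, which exceeds $p$, is the next pivot.
The $h$-th phase involves only frames between the $(h-1)$-st and the $(h+1)$-st pivot, so each frame is involved in at most three phases.

Fix a phase with pivot $p$, and let $E$ be the set of elements of the cells in the frames it involves.
Let $B$ consist of the elements of the cells inserted during the phase, oldest first in the order of insertion.
These are the cells whose first frame comes after $K_p$.
Let $A$ consist of all other elements.
In $A$, the elements of $K_p$ are oldest.
They are followed by the elements of the remaining cells, by decreasing index of their last frame, and in reverse order of deletion if they are deleted.
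If we treat the row and the column of each cell in two consecutive steps, then the phase is a sweep.
This refinement does not decrease the number of changes.

Both vectors of a cell are supported in every frame that contains the cell.
For an initial segment $Y$ of $B$, there is therefore an index $t$ such that the vectors in $Y$ are supported in $K[p+1,t]$ and those in $\bar{Y}$ in $K[1,p] \cup K[t,m]$.
The frames containing a cell are consecutive, so $\spn{Y} \cap \spn{\bar{Y}}$ is supported in $K_p \cup K_t$.
For an initial segment $Y$ of $A$, there is an index $s$ such that the vectors in $Y$ are supported in $K[s,p]$ and those in $\bar{Y}$ in $K[1,s] \cup K[p,m]$, so the intersection is supported in $K_s \cup K_p$.
We may thus apply Lemma~\ref{lem:sweep} with $\lambda = 2w$.
The sizes of the sets $E$ sum to at most $6mw$, which gives the first bound.
For the second bound, we use one sweep with $A = \emptyset$, which starts from the empty complex.
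\end{proof}

Small width and the absence of deletions are not enough for such a bound.

\begin{proposition}[Order Matters]
\label{prop:order}
Let $\F$ be infinite and $m = 2^\ell$, with $\ell \geq 1$.
There is a time series with $m$ frames and width $O(\log m)$, and a sequence of $m/2$ insertions of cells, each of which causes at least $m/2$ changes.
\end{proposition}
\begin{proof}
At each position $1 \leq x \leq m$, place two $0$-cells, $a_x, b_x$, and three $1$-cells, $u_x, v_x, z_x$.
The boundary of a $1$-cell is a generic linear combination of the $0$-cells at distance at most $3\ell$.
Frame $x$ consists of the $1$-cells at $x$ and their facets.
Let $\beta(1), \ldots, \beta(m)$ list the positions in bit-reversal order.
Among the first $i$ of them, the number of positions at most $x$ differs from $ix/m$ by at most $\ell$, because they split into at most $\ell$ evenly spaced progressions, each with error less than one.

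By decreasing value, the $0$-cells are the $a_x$ followed by $b_{\beta(1)}, b_{\beta(2)}, \ldots$.
By increasing value, the $1$-cells are the $u_x$, the $v_x$, and then $z_{\beta(1)}, z_{\beta(2)}, \ldots$.
We start without the $v_x$ and insert $v_{\beta(1)}, \ldots, v_{\beta(m/2)}$ in this order.
After $t$ insertions, and for $0 \leq j \leq m/2$, consider the square matrix formed by the $m+t+j$ highest $0$-cells and the $m+t+j$ lowest present $1$-cells.
Up to any position, its numbers of rows and columns differ by at most $3\ell$, and every position has at least one of each.
Matching rows to columns in the order of position thus uses only distances at most $3\ell$, so the matrix is invertible for generic coefficients.
By Proposition~\ref{prop:pairing}, $z_{\beta(j)}$ is paired with $b_{\beta(t+j)}$, for $1 \leq j \leq m/2$.
Every insertion changes all these pairs.
\end{proof}

\section{Data Structures}
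\label{sec:5}

We keep the values of all cells in a balanced search tree, the pairs in a dictionary, and the frames at the leaves of a binary tree, which we call the \emph{hierarchy}.
Until Section~\ref{sec:6.5}, its nodes are the dyadic intervals of frame indices.
We write $H = O(\log n)$ for its number of levels.
The data structure allows the row and the column of a cell to have different values, so we can move them one at a time.

\subsection{Clusters.}
\label{sec:5.1}

A \emph{cluster} is the interval $I = [s,t]$ of the frames below a node, and $|I|$ is the number of these frames.
It \emph{owns} the cells whose first frame belongs to $I$, and we write $E_I$ for the set of their elements.
The \emph{interface} of $I$ is
\[
  Z_I = (K_{s-1} \cap K_s) \cup (K_t \cap K_{t+1}),
\]
in which frames beyond the ends are empty.
It has at most $2w$ cells.
For $S \subseteq E_I$, we define $W_I(S) = \spn{S} \cap \F^{Z_I}$.
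To \emph{evaluate} $I$ at $(b,d)$ means to compute $\nu(S)$ and a basis of $W_I(S)$, for the set $S$ of rows with value at most $b$ and columns with value at most $d$ in $E_I$.
A single frame is evaluated directly, in $O(w^\omega)$ time.
By the next lemma, the evaluations of two children give that of their parent in another $O(w^\omega)$ time.

\begin{lemma}[Merging Clusters]
\label{lem:merging}
Let $I'$ and $I''$ be the children of $I$, let $S' \subseteq E_{I'}$ and $S'' \subseteq E_{I''}$, and write $W' = W_{I'}(S')$ and $W'' = W_{I''}(S'')$.
Then
\[
  \nu(S' \cup S'') = \nu(S') + \nu(S'') + \dim (W' \cap W''),
  \qquad
  W_I(S' \cup S'') = (W' + W'') \cap \F^{Z_I} .
\]
\end{lemma}
\begin{proof}
Let $K'$ and $K''$ be the unions of the frames in $I'$ and $I''$; they support $\spn{S'}$ and $\spn{S''}$.
The frames containing a cell are consecutive, so $K' \cap (K'' \cup Z_I) \subseteq Z_{I'}$ and $K'' \cap (K' \cup Z_I) \subseteq Z_{I''}$.
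In particular, $\spn{S'} \cap \spn{S''} = W' \cap W''$, which gives the first equation.
If $v' \in \spn{S'}$, $v'' \in \spn{S''}$, and $v'+v''$ is supported in $Z_I$, then $v'$ is supported in $K' \cap (K'' \cup Z_I)$.
Hence, $v' \in W'$, and symmetrically $v'' \in W''$.
This gives one inclusion in the second equation, and the other is clear.
\end{proof}

\subsection{Labeled Corners.}
\label{sec:5.2}

Fix a cluster $I$, and let $E_I(i,j)$ consist of its first $i$ rows and first $j$ columns.
Let $V(i,j)$ be the space of coefficient vectors $(x_e)$ supported in $E_I(i,j)$ for which $\sum x_e e$ is supported in $Z_I$.
Taking the sum maps $V(i,j)$ onto $W(i,j) = W_I(E_I(i,j))$, and the kernel has dimension $\nu(E_I(i,j))$.
Both spaces are zero if an index is negative.
Since $V(i-1,j) \cap V(i,j-1) = V(i-1,j-1)$, the codimension of $V(i-1,j) + V(i,j-1)$ in $V(i,j)$ is
\[
  \mu(i,j) = \dim V(i,j) - \dim V(i-1,j) - \dim V(i,j-1) + \dim V(i-1,j-1) .
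\]
We call $(i,j)$ a \emph{corner} if $\mu(i,j) > 0$.
For $i \geq 1$, we have
\[
  \sum\nolimits_{j' \leq j} \mu(i,j') = \dim V(i,j) - \dim V(i-1,j) \leq 1 .
\]
So there is at most one corner with first coordinate $i$, and it has $\mu = 1$.
The same holds for each second coordinate $j \geq 1$, and $(0,0)$ is not a corner.
A \emph{label} of the corner $(i,j)$ is a vector $u$ with
\begin{equation}
  W(i,j) = W(i-1,j) + W(i,j-1) + \spn{u} .
  \label{eq:label}
\end{equation}
Since $\mu(i,j) = 1$, we can take any vector of $W(i,j)$ outside the sum of the first two terms, and $u = 0$ if there is none.

\begin{lemma}[Corners and Spans]
\label{lem:corners}
Let $Q$ be the set of corners $(i',j')$ with $i' \leq i$ and $j' \leq j$.
Then $W(i,j)$ is spanned by the labels of the corners in $Q$, and $\nu(E_I(i,j)) = |Q| - \dim W(i,j)$.
\end{lemma}
\begin{proof}
If $(i,j)$ is not a corner, then $V(i,j) = V(i-1,j) + V(i,j-1)$, so \eqref{eq:label} holds with $u = 0$.
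The first claim now follows by induction on $i+j$.
Summing $\mu$ gives $|Q| = \dim V(i,j)$, which implies the second.
\end{proof}

The \emph{summary} of a cluster consists of the sorted arrays of its rows and columns, and of its labeled corners in a range tree.
To be specific, for each product of two dyadic intervals that contains a corner, we store the number of its corners and a basis of the span of their labels.
These records are kept in a search tree, and each can be computed from the records of two halves of its rectangle.
A corner lies in $O(\log^2 n)$ dyadic rectangles, and a quadrant is the disjoint union of $O(\log^2 n)$ of them.
We can thus insert or delete a corner in $\tO(w^\omega)$ time, and by Lemma~\ref{lem:corners}, we can evaluate the cluster in $\tO(w^\omega)$ time.
Single frames need no summary, and neither do clusters that own no cell.

\section{Algorithms}
\label{sec:6}

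The root of the hierarchy has empty interface, so evaluating it gives the nullity, $\nu(b,d)$, of all rows with value at most $b$ and columns with value at most $d$.
The difference of two such numbers tells whether a prefix of the rows together with a prefix of the columns spans the next row, or the next column.
By binary search, we therefore find the partner of any element with $O(\log n)$ evaluations.

\subsection{Construction.}
\label{sec:6.1}

\begin{lemma}[Building a Summary]
\label{lem:building}
Given the summaries of its children, the summary of a cluster $I$ can be built in $\tO(|I|\, w^{\omega+1})$ time.
\end{lemma}
\begin{proof}
We first merge the sorted arrays.
Evaluating both children and applying Lemma~\ref{lem:merging} gives $W(i,j)$ and $\dim V(i,j)$, for any $(i,j)$, in $\tO(w^\omega)$ time.
The corner with first coordinate $i \geq 1$, if any, lies at the least $j$ with $\dim V(i,j) > \dim V(i-1,j)$, which we find by binary search.
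We do the same for each second coordinate $j \geq 1$.
Three more evaluations give the label of a corner, and we then insert it into the range tree.
This takes $\tO(w^\omega)$ time for each of the at most $2w|I|$ elements.
\end{proof}

Going up the hierarchy, we thus initialize the data structure and the pairing in $\tO(m w^{\omega+1})$ time.
No initialization is needed if all frames are empty.

\subsection{Local Maintenance.}
\label{sec:6.2}

An \emph{update at frame $t$} adds a cell to $K_t$, removes a cell from $K_t$, or adjusts the value of a cell whose first frame is $K_t$.
We require that the result is again a time series of width at most $w$, with values as in Section~\ref{sec:2.1}.
Adding or removing a cell changes $K$ only if the cell belongs to no other frame, in which case it is not a facet of any cell.
We say the updates are \emph{made at $q$ cursors} if there are $q$ frame indices, each of which moves by at most one between consecutive updates, such that every update is at one of them.

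\medskip \noindent \textbf{Dirty clusters.}
An update at frame $t$ can affect the elements or the interface of a cluster only if the cluster contains $t-1$, $t$, or $t+1$.
We say the update \emph{touches} these $O(H)$ clusters.
Unless it is a single frame, a touched cluster becomes \emph{dirty}, and we abandon its summary, whether finished or not.
All other clusters are \emph{clean} until they are touched.
After each update, every dirty cluster with two clean children works on its new summary for $\tO(w^{\omega+1})$ time, chosen so that $|I|$ such slices suffice for Lemma~\ref{lem:building}.
It becomes clean when the summary is finished.
In the meantime, we evaluate it recursively:
\begin{tabbing}
m\=m\=m\=\kill
\> \texttt{function} $\textsc{Evaluate}(I,b,d)$: \\
\> \> \texttt{if} $I$ is clean \texttt{then} answer from its summary or its only frame \\
\> \> \texttt{else} call $\textsc{Evaluate}$ for both children and apply Lemma~\ref{lem:merging} \\
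\> \> \texttt{endif}.
\end{tabbing}
Let $\Lambda$ be one more than the number of dirty clusters.
An evaluation takes $\tO(\Lambda w^\omega)$ time, and the slices after an update take $\tO(\Lambda w^{\omega+1})$ time.

\begin{lemma}[Few Dirty Clusters]
\label{lem:dirty}
At all times, $\Lambda = O(H^2 \sqrt{m})$.
If the updates are made at $q$ cursors, then also $\Lambda = O(H^2 q)$.
\end{lemma}
\begin{proof}
As long as a cluster $I$ is not touched, neither are its descendants.
It becomes clean at most $|I|$ updates after its children do.
By induction on the height, a dirty cluster has therefore been touched within the last $H|I|$ updates.

Each level has at most $\sqrt{m}$ clusters with more than $\sqrt{m}$ frames.
The smaller dirty clusters have been touched within the last $H\sqrt{m}$ updates, and each update touches $O(H)$ clusters.
This gives the first bound.
During $H 2^a$ updates, a cursor stays in an interval of $O(H 2^a)$ frames, so it touches $O(H)$ dyadic intervals of length $2^a$.
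Summing over the levels and the cursors gives the second bound.
\end{proof}

\noindent \textbf{Tracing the changes.}
It remains to update the pairing.
We keep two copies of the data structure.
When an element changes its value, we update one copy, compare the two, and then update the other.

\begin{lemma}[Moving an Element]
\label{lem:moving}
Suppose one element changes its value, and this causes $k$ changes.
These changes can be found with $O((k+1) \log^2 n)$ evaluations of the two roots.
\end{lemma}
\begin{proof}
Assume the element is a column, $e$; the argument for a row is symmetric.
Let $a < a'$ be its two values, and let $\nu$ and $\nu'$ be the corresponding nullity functions.
Write $X(b,d)$ for the set of rows with value at most $b$ and columns other than $e$ with value at most $d$.
For $a \leq d < a'$, the difference $\nu(b,d) - \nu'(b,d)$ is $1$ if $X(b,d) \vdash e$, and $0$ otherwise.
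Let $\varphi(d)$ be the least $b$, among $-\infty$ and the values of the rows, for which it is $1$, and set $\varphi(d) = \infty$ if there is none.
This function is non-increasing, and we compute $\varphi(d)$ with $O(\log n)$ evaluations.

Consider a column $c \neq e$.
If its value is outside $(a,a')$, then the set of preceding columns does not change, and neither does $\pi(c)$.
Otherwise, let $d$ be just below the value of $c$.
The two versions of $\pi(c)$ are given by the least $b$ with $X(b,d) + e \vdash c$ and the least $b$ with $X(b,d) \vdash c$.
They differ iff some $b$ satisfies $X(b,d) \nvdash c$ and $X(b,d) + e \vdash c$.
By \eqref{eq:exchange}, this is the case iff some $b$ satisfies $X(b,d) \nvdash e$ and $X(b,d) + c \vdash e$, that is, iff $\varphi$ decreases at the value of $c$.

We find these decreases one after the other by binary search, and then compute the new partners of the corresponding columns and of $e$.
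Every pair contains a column, so we have found all changes.
Finally, the rows are independent and span all columns, so $\pi(c) \neq \infty$ for every column and $\pi(r) \neq 0$ for every row.
Whenever such an index changes, at least one of its two versions thus describes a pair, and there are at most $k$ decreases.
\end{proof}

To insert a cell, we first add its row, and its column with value $\infty$.
The new row occurs in no linear dependency, and the new column comes last, so the existing pairs are unaffected.
We then move the column to its value, reporting its pair only at the end.
Deletion is the reverse.
To adjust a $p$-dimensional cell, we move its row and then its column.
Rows of $p$-cells and columns of $(p+1)$-cells are the only vectors in the space of $p$-chains.
So the first move affects only pairs of dimensions $(p,p+1)$, and the second only pairs of dimensions $(p-1,p)$.
Their changes therefore add up to the net change of the adjustment.

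\medskip \noindent \textbf{Summary.}
Each update requires a constant number of steps in the two copies, so Lemmas~\ref{lem:dirty} and \ref{lem:moving} give the following bounds.

\begin{theorem}[Time to Update]
\label{thm:update}
The persistence pairs of a time series with $m$ frames and width $w$ can be maintained in worst-case time $\tO((k+w)\, w^\omega \sqrt{m})$ per update, in which $k$ is the size of the symmetric difference between the pairings before and after the update.
If the updates are made at $q$ cursors, then the same algorithm takes worst-case time $\tO((k+w)\, w^\omega q)$.
\end{theorem}

\subsection{Sliding Windows.}
\label{sec:6.3}

We represent the window $K[s,t]$ by the time series whose frames outside $[s,t]$ are empty.
To advance $t$, we add the cells of the next frame by increasing value.
To advance $s$, we remove the cells of the first frame by decreasing value.
Each move takes at most $w$ updates, and we perform a void update if the frame is empty, so all updates are made at two cursors.
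The algorithm needs no knowledge of future frames, except for a bound $m$ on their number.

\begin{theorem}[Time to Slide]
\label{thm:slide}
The persistence pairs of a sliding window over a time series of width $w$ can be maintained online, explicitly, and in all dimensions, in amortized time $\tO(w^{\omega+3})$ per frame.
If no frame leaves the window, then the amortized time is $\tO(w^{\omega+2})$ per frame.
\end{theorem}
\begin{proof}
By the time $t$ frames have entered, we have made $O(tw)$ updates.
Their values of $k$ sum to $O(t w^3)$, or to $O(t w^2)$ if no frame has left, by Theorem~\ref{thm:changes} applied to these $t$ frames.
Now sum the bound of Theorem~\ref{thm:update} for $q = 2$.
\end{proof}

\subsection{Transpositions.}
\label{sec:6.4}

A \emph{transposition} exchanges the values of two cells that are consecutive in the filtration, with neither a facet of the other.
The two cells may be far apart in the series.
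Here we keep all clusters clean.

\begin{theorem}[Time to Transpose]
\label{thm:transpose}
After $\tO(m w^{\omega+1})$ preprocessing time, the persistence pairs of a time series with $m$ frames and width $w$ can be maintained in worst-case time $\tO(w^\omega)$ per transposition.
\end{theorem}
\begin{proof}
We exchange the two rows and then the two columns, and by symmetry we describe only the latter.
We visit the $O(H)$ clusters that own at least one of the two columns, from the bottom up.
If a cluster owns only one, then its order is unchanged, and we merely correct the stored value.
If it owns both, then they have consecutive indices, $j$ and $j+1$, and the spaces $V(i,j')$ and $W(i,j')$ remain the same for all $j' \neq j$.
Whether $(i,j')$ is a corner, and whether a vector is its label, depends only on the spaces with second index $j'$ or $j'-1$.
So all corners with $j' \notin \{j,j+1\}$ remain valid, together with their labels.
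We delete the at most two other corners, compute their replacements from the already repaired children as in Lemma~\ref{lem:building}, and insert them.
This takes $\tO(w^\omega)$ time per cluster.
At the root, $\dim V(i,j)$ is the nullity, so the corners with $i,j \geq 1$ are the persistence pairs.
\end{proof}

\subsection{Topological Maintenance.}
\label{sec:6.5}

Finally, consider a collection of cell-disjoint time series with at most $m$ frames in total.
We may \emph{concatenate} two series, \emph{cut} a series between two disjoint frames, and create or discard a series that consists of one empty frame.
To cut $X \times [1,m+1]$ between $t$ and $t+1$, for example, we first empty the frame $X \times [t,t+1]$ by at most $w$ local updates.
Gluing is the reverse, and inserting or deleting a frame in the middle combines the two.

\begin{theorem}[Time to Cut and Concatenate]
\label{thm:cut}
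The persistence pairs of a collection of time series of width $w$, with at most $m$ frames in total, can be maintained in worst-case time $\tO((k+w)\, w^\omega \sqrt{m})$ per local update, cut, or concatenation, in which $k$ is the net change of the pairing.
\end{theorem}
\begin{proof}
As the hierarchy of each series, we use a balanced binary tree with the frames at its leaves.
Splitting or joining such trees takes $O(\log m)$ time and restructures $O(\log m)$ nodes, counting their ancestors \cite{Tar83}.
We declare these nodes touched.
Every other cluster keeps its cells and its interface, because no cell crosses the gap at which we cut or concatenate.
For the same reason, the pairing does not change.
The first bound of Lemma~\ref{lem:dirty} uses only that the height is logarithmic and that an update touches $O(H)$ clusters, so it still holds.
Local updates are handled as in Section~\ref{sec:6.2}, using the root of the affected series.
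\end{proof}

\section{Discussion}
\label{sec:7}

The main result of this paper is that a window sliding over a time series of small complexes causes few changes to its persistence diagram, and that these changes can be found in polylogarithmic amortized time.
The proof uses only the exchange property and the small dimension of the interfaces, which is why the homological dimension plays no role.
We have no matching lower bounds, and the dependence on $w$ is too large for frames of high resolution.
Is the number of changes in a sliding window $O(w^2)$ per frame, as it is for a growing series, and can the time per change be reduced well below $w^\omega$?

\smallskip
For scattered updates, our bound has a factor $\sqrt{m}$ that banana trees avoid for lists of numbers.
It would be interesting to know for which complexes $X$ this factor can be avoided on $X \times [1,m+1]$.
We also leave open whether the labeled corners can be used to maintain representative cycles, or a higher-dimensional version of the nesting relation in \cite{CEHO24}.

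\end{document}
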